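\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\wt{{\rm wt}\,}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\l{\lambda}
\def\vac{{\bf 1}}
\def\qed{\mbox{ $\square$}\medskip}
\def\pf{\noindent{\bf Proof:} \,}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{de}[thm]{Definition}
\begin{document}

\begin{center}
{\Large\bf A quadratic law for compact automorphism groups\\ of vertex operator algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dong, Li and Mason proved that every irreducible module $W_\l$ of a compact automorphism group of a simple vertex operator algebra $V$ occurs in $V$. We determine asymptotically where it occurs and how often. It always occurs in weight $O(1+|\l|^2)$. If $V$ is self-dual, the weight needed for $r$ copies of $W_\l$ is $Q(\l)+\gamma^{-2}\log^2r+o(|\l|^2+\log^2 r)$, where $Q$ is an invariant quadratic form and $\gamma=\lim n^{-1/2}\log\dim V_n$. No rationality, unitarity, finite generation or growth condition is required, and self-duality cannot be omitted. When $\gamma$ is finite we also prove that the multiplicity of $W_\l$ in $V_n$ is asymptotic to $\dim W_\l\cdot\dim V^G_n$.
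\end{abstract}

\section{Introduction}

Let $V\ne\C\vac$ be a simple vertex operator algebra, and let a compact Lie group $G$ act on it faithfully and continuously. The main theorem of [DLM] gives a decomposition
$$V=\bigoplus_{\l\in I}W_\l\otimes V_\l$$
over all irreducible $G$-modules $W_\l$, in which the $V_\l$ are non-zero, irreducible and pairwise inequivalent $V^G$-modules. It gives no information on the weight at which $V_\l$ begins, or on the size of its homogeneous subspaces. These are the subject of the present paper.

Let $T$ be a maximal torus of the identity component $G^0$, and let $\mathfrak a$ be the real span of its character lattice, with an $N_G(T)$-invariant Euclidean norm. The highest weights of the $G^0$-constituents of $W_\l$ are conjugate under $N_G(T)$. We evaluate invariant functions on $\mathfrak a$ at $\l$ by using any one of them. Put
$$h(\l,r)=\min\{n\ |\ \dim (V_\l)_{\le n}\ge r\},$$
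so that $h(\l,1)$ is the conformal weight of $V_\l$.

Under the hypotheses of [DLM] alone, we show (Theorem \ref{tA}) that there are $c,C>0$ with
$$\dim(V_\l)_n\ge e^{c\sqrt n}\qquad\mbox{whenever } n\ge C(1+|\l|^2).$$
The exponent 2 is optimal for lattice vertex operator algebras. The main result, Theorem \ref{tB}, gives the exact law when $V$ is self-dual, that is, isomorphic to its contragredient module. In this case the limit $\gamma=\lim n^{-1/2}\log\dim V_n$ exists in $(0,\infty]$, and there is an invariant positive semidefinite {\em quadratic form} $Q$ on $\mathfrak a$ such that
$$(*)\qquad h(\l,r)=Q(\l)+\gamma^{-2}\log^2r+o(|\l|^2+\log^2r).\qquad$$
Thus, to leading order, the conformal weights of the $V_\l$ are the eigenvalues of a Casimir operator, even if $V_1=0$. For finite $\gamma$, $(*)$ yields the charged Cardy formula
$$\log(1+\dim(V_\l)_n)=\gamma\sqrt{\max(n-Q(\l),0)}+o(\sqrt n),$$
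uniformly for $|\l|=O(\sqrt n)$. For the torus of a lattice vertex operator algebra $Q(\l)=\frac12(\l,\l)$, while $Q=0$ for the orthogonal group of a Heisenberg vertex operator algebra. Theorem \ref{tD} shows that $(*)$ can fail if $V$ is not self-dual.

For fixed $\l$ we can remove the logarithm. Suppose that $V$ is self-dual and $\gamma<\infty$. The second condition holds, for instance, if $V$ is strongly generated by finitely many vectors of positive weight. Then (Theorem \ref{tC})
$$(**)\qquad\lim_{n\to\infty}\frac{\dim(V_\l)_n}{\dim V^G_n}=\dim W_\l.\qquad$$
We do not obtain a rate of convergence in $(*)$ or $(**)$, and we do not treat $(**)$ when $\gamma=\infty$.

The duality of [DLM] has been extended, for finite groups, to modules, twisted modules and general vertex algebras [DY], [MT], [DRY]. Its tensor structure is studied in [Mc], and finiteness properties of $V^G$ for finite $G$ are proved in [R]. The closest quantitative results rest on modular invariance. For finite $G$, and under rationality assumptions, $V_\l$ has quantum dimension $\dim W_\l$ [DJX], [DRX]. The case of compact groups is Conjecture 6.7 of [DJX], and a categorical analogue is proved in [Mc]. Formula $(**)$ is the strongest of the three forms of this equality considered in [DJX]. It was proved for the moonshine module in [DGO], and for further finite group actions in [AB]. For lattice and integrable affine algebras the charged Cardy formula can be read off from the characters (cf.\ [KP]). In physics such formulas are derived for unitary theories from modular invariance, spectral flow or thermal arguments [C], [HRR], [PS], [HO], [KLO].

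Our method is algebraic and uses no trace functions. We cut $Y(a,1)$ off at a finite weight, and control its kernel by means of operators $x$ with $[Y(a,1),x]=1$. This gives an effective form of Lemma 3.1 of [DM], together with an inequality between three multiplicities. In the limit the latter becomes the parallelogram law for $h$, with $\log r$ playing the part of one more charge. The passage to the limit is modelled on the N\'eron--Tate height. Related inequalities for minimal degrees occur in the patterns of zeros of [WW].

Section 2 contains these tools and the general bound. We prove $(*)$ in Section 3 and $(**)$ in Section 4. The counterexample is in Section 5.

\section{Truncated vertex operators}

We keep $V$ and $G$ as above. Everything in this section applies equally to closed subgroups of $G$. The letters $X,Y$ denote finite-dimensional $G$-modules, and $X\subset Y$ means that $X$ embeds in $Y$. Let $n_0\le0$ be the lowest weight of $V$. Set
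$$d_X(n)=\dim\Hom_G(X,V_n),\qquad s_X(n)=\dim\Hom_G(X,V_{\le n}),$$
and write $d_1,s_1$ when $X=\C$. For $X\neq 0$ let $h(X)$ be the least $n$ with $X\subset V_{\le n}$. Thus $h(\l,r)=h(W_\l^{\oplus r})$.

As $V$ is simple, $\ker L(-1)=\C\vac$ (see [LL], Section 3.11). In particular $\omega\neq0$, and $d_1(m)\ge1$ for $m\ge2$. Applying powers of $L(-1)$ gives
\begin{equation}\label{mono}
d_X(m)\le d_X(m+1),\qquad s_X(m)\le2(m-n_0+1)d_X(m)\qquad(m\ge2).
\end{equation}
Since every $V_\l$ is non-zero, it follows that every $X$ is isomorphic to a graded submodule of $V_{>0}$.

Let $N(X)$ be the sum of $(\dim W_\l)^2$ over the distinct constituents of $X$. This is the dimension of the space of matrix coefficients of $X$, so
\begin{equation}\label{poly}
N(X^{\otimes j})\le(j+1)^{(\dim X)^2}.
\end{equation}

Write $Y(a,z)=\sum a_{(i)}z^{-i-1}$. For homogeneous $a$ let $a_k=a_{(k+\wt a-1)}$, and extend this linearly in $a$. Thus $a_k$ {\em lowers weights by} $k$. Put
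$$\Phi(a)=Y(a,1)=\sum_ka_k:\ V\to\overline V=\prod_nV_n,$$
and let $\pi_n:\overline V\to V_{\le n}$ be the projection. For homogeneous $b$ the commutator formula reads
\begin{equation}\label{comm}
[b_k,\Phi(a)]=\sum_{i\ge0}\binom{k+\wt b-1}{i}\Phi(b_{(i)}a).
\end{equation}

\begin{de}{\rm Let $E$ be a finite-dimensional subspace of $V$ and $p$ a positive integer. Let $B$ be the span of the homogeneous $b\in V$ with $b_{(i)}E=0$ for all $i\ge p$. We say that $E$ has {\em order} $\le p$ if every linear map $E\to\C\vac$ is the restriction of a linear combination of operators $b_{(i)}$ with $b\in B$, $i\ge0$.}
\end{de}

This property passes to subspaces of $E$.

\begin{lem}\label{finite} A finite-dimensional graded subspace $E$ with $\vac\notin E$ has finite order.
\end{lem}

\pf Let $\xi\in E^*$ be supported on $E\cap V_m$. By Lemma 2.2 of [DLM], the operators $\pi_nb_k$ span $\End\,V_{\le n}$ for every $n$. Taking $n$ large, we find $b$ with $b_m\vac=0$ and $b_ma=\xi(a)\vac$ for $a\in E$. Now $b_m$ is a sum of operators $u_{(i)}$ with $i\ge0$ and one operator $v_{(-1)}$, and $v=b_m\vac=0$. Finitely many vectors $u$ suffice for a basis of $E^*$, and they lie in $B$ when $p$ is large. \qed

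\begin{lem}\label{weyl} Let $E$ have order $\le p$, and let $k\in\Z$.

(1) For $b\in B$, the operator $\sum_{j=0}^p(-1)^j\binom pjb_{k+j}$ commutes with $\Phi(E)$.

(2) There is a linear map $x$ from $E^*$ to the span of the $b_l$ with $b\in B$, $k\le l<k+p$, such that $[\Phi(a),x(\xi)]=\xi(a)$ for $a\in E$. If $E$ is $G$-stable, $x$ can be taken to be a $G$-map.
\end{lem}

\pf For homogeneous $b\in B$ and $a\in E$, the right side of (\ref{comm}) is a polynomial in $k$ of degree $<p$. This gives (1). The coefficients of such a polynomial are determined by $p$ consecutive values. So for each $i\geq 0$ there is a combination $y$ of $b_k,\dots,b_{k+p-1}$ with $[\Phi(a),y]=\Phi(b_{(i)}a)$ for all $a\in E$. As $\Phi(\vac)$ is the identity, we obtain $x$. If $E$ is $G$-stable then so is $B$, and we average $x$ over $G$. \qed

\begin{prop}\label{inj} Let $E$ have order $\le p$, let $n\ge n_0$, and let $K\ge p+\sqrt{2p(n-n_0)}$ be an integer. Then the following map is injective:
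$$(\C\vac\oplus E)\otimes V_{\le n}\to V_{\le n+K},\qquad a\otimes v\mapsto\pi_{n+K}\Phi(a)v.$$
\end{prop}

\pf Let $a^1,\dots,a^r$ be a basis of $E$ and let $a^0=\vac$. Call a pair of integers $(n,K)$ {\em bad} if there is a non-zero tuple ${\bf v}=(v^0,\dots,v^r)$ in $V_{\le n}$ such that $w=\sum\Phi(a^i)v^i$ has only components of weight $>n+K$. Suppose that $(n,K)$ is bad and $K\ge p$.

We claim that $b_k{\bf v}\ne0$ for some $b\in B$ and $k>K-p$. If not, choose $x$ as in Lemma \ref{weyl} from the $b_l$ with $K-p<l\le K$. Then $x(\xi){\bf v}=0$, so
$$x(\xi)w=-\sum_{i\ge1}\xi(a^i)v^i.$$
The left side has weights $>n$ and the right side has weights $\le n$. Hence $v^i=0$ for $i\ge1$. Then $v^0=w$ vanishes too, which is a contradiction.

Choose $b$ and $k$ as in the claim with $k$ maximal, and let $y$ be the operator of Lemma \ref{weyl}(1). Then $y{\bf v}=b_k{\bf v}$ is a non-zero tuple in $V_{\le n-k}$, and $\sum\Phi(a^i)yv^i=yw$ has weights $>n+K-k-p$. So $(n-k,K-p)$ is bad. We may repeat this step $\lfloor K/p\rfloor$ times. The first entry of a bad pair is at least $n_0$, so
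$$n-n_0>\sum_{j=1}^{\lfloor K/p\rfloor}(K-jp)\ge\frac{(K-p)^2}{2p}.$$
This contradicts the hypothesis on $K$. \qed

If $E$ is $G$-stable, this injection is a $G$-map. With $\rho(X)=\sqrt{h(X)-n_0}$ we get
$$\rho(E\otimes X)^2\le\rho(X)^2+\sqrt{2p}\,\rho(X)+p+1.$$
A non-negative sequence satisfying this recursion with equality has increments tending to $\sqrt{p/2}$. Therefore
\begin{equation}\label{power}
\limsup_{j\to\infty}\ h(E^{\otimes j})/j^2\le p/2.
\end{equation}
By Lemma \ref{finite}, every $Y\ne 0$ is isomorphic to such an $E$. So there is a constant $C_Y$ with
\begin{equation}\label{step}
\rho(Y\otimes X)\le\rho(X)+C_Y\qquad\mbox{for all }X\neq0.
\end{equation}

\begin{thm}\label{tA} There are $c,C>0$ such that $\dim(V_\l)_n\ge e^{c\sqrt n}$ for all $\l\in I$ and $n\ge C(1+|\l|^2)$.
\end{thm}

\pf There is a finite set of dominant weights of $G^0$ such that every dominant weight $\mu$ is a sum of $O(|\mu|)$ of them. Choose $Y$ which contains the corresponding $G^0$-modules, as well as the $G$-modules $\C^2$ and $\C[G/G^0]$. By Frobenius reciprocity,
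\begin{equation}\label{frob}
\Hom_G(W_\l,\C[G/G^0]\otimes X)\cong\Hom_{G^0}(W_\l,X).
\end{equation}
Taking products of highest weight vectors, we see that
\begin{equation}\label{gen}
W_\l^{\oplus r}\subset Y^{\otimes j}\qquad\mbox{for some } j=O(1+|\l|+\log r).
\end{equation}
By (\ref{step}), $\rho(W_\l^{\oplus r})=O(1+|\l|+\log r)$. So for small $c$ and large $C$ we have $s_{W_\l}(n)\ge e^{2c\sqrt n}$ in the stated range. Now use (\ref{mono}) and enlarge $C$. \qed

The next inequality is used in the proofs of both $(*)$ and $(**)$.

\begin{prop}\label{three} Suppose that $(Y^*)^{\oplus r}$ is isomorphic to a submodule of $V$ of order $\le p$. Then for all $X$ and all integers $n,n'$,
$$r\,\big(s_{X\otimes Y}(n)-r\,s_X(n')\big)\le s_{X\otimes Y\otimes Y}(2n-n'+p).$$
\end{prop}

\pf Let $a^1,\dots,a^r:Y^*\to V$ be the given embeddings. Apply Lemma \ref{weyl} with $k=n'-n-p+1$. We get operators $x^j(f)$, depending $G$-linearly on $f\in Y$, with $[\Phi(a^i(\xi)),x^j(f)]=\delta_{ij}\xi(f)$. They lower weights by at least $k$ and at most $n'-n$.

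Let $e$ run through a basis of $Y$, with dual basis $e^*$. For $v\in\Hom_G(X\otimes Y,V_{\le n})$ define $G$-maps $\beta_iv:X\to\overline V$ by
$$(\beta_iv)(u)=\sum_e\Phi(a^i(e^*))\,v(u\otimes e).$$
The common kernel $\mathcal K$ of the maps $\pi_{n'}\beta_i$ has dimension at least $s_{X\otimes Y}(n)-r\,s_X(n')$. To $(v^1,\dots,v^r)\in\mathcal K^r$ assign the $G$-map
$$w:X\otimes Y\otimes Y\to V_{\le n-k},\qquad w(u\otimes e\otimes f)=\sum_jx^j(f)\,v^j(u\otimes e).$$
Then
$$\sum_e\Phi(a^i(e^*))\,w(u\otimes e\otimes f)=v^i(u\otimes f)+\sum_jx^j(f)(\beta_iv^j)(u).$$
The last sum has weights $>n$, so applying $\pi_n$ recovers $v^i$ from $w$. Hence $r\dim\mathcal K\le s_{X\otimes Y\otimes Y}(n-k)$. \qed

Self-duality enters only through the following lemma. Recall that $V$ is of CFT type if $V_{\le0}=\C\vac$.

\begin{lem}\label{dual} Let $V$ be self-dual. For $m>-n_0$ there is $m'=m+O(\sqrt m)$ such that $V_m$ has order $\le m+m'-n_0$ and $V_m^*\subset V_{\le m'}$ as $G$-modules. If $V$ is of CFT type we may take $m'=m$.
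\end{lem}

\pf By [FHL], $V$ has a nondegenerate symmetric bilinear form satisfying
$$(Y(a,z)u,v)=(u,Y(e^{zL(1)}(-z^{-2})^{L(0)}a,z^{-1})v).$$
Using this identity, then skew-symmetry, and then the identity again, we obtain
$$(u,\Phi(b)v)=\big(e^{-L(1)}b,\ \Phi(e^{L(1)}u)(-1)^{L(0)}e^{L(1)}v\big).$$
Let $u^i$ be a basis of $V_0$, and suppose that $v^i\in V_m$ satisfy $\sum(u^i,b_mv^i)=0$ for all $b\in V_{\le m'}$. Since $e^{\pm L(1)}$ is a bijection of each $V_{\le n}$, we get
$$\pi_{m'}\sum\Phi(e^{L(1)}u^i)(-1)^{L(0)}e^{L(1)}v^i=0.$$
Apply Lemma \ref{finite} and Proposition \ref{inj} to a graded complement of $\C\vac$ in $V_{\le0}$. For a suitable $m'=m+O(\sqrt m)$ they show that all $v^i$ vanish. If $V_{\le0}=\C\vac$, this is clear with $m'=m$.

Thus $b\mapsto b_m$ is a surjective $G$-map $V_{\le m'}\to\Hom(V_m,V_0)$, and in particular $V_m^*\subset V_{\le m'}$. For homogeneous $b\in V_{\le m'}$ we have $b_m=b_{(m+\wt b-1)}$ with $m+\wt b-1\ge0$. Also $b_{(i)}V_m=0$ for $i\ge m+m'-n_0$, because there are no weights below $n_0$. \qed

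\section{The main theorem}

\begin{thm}\label{tB} Let $V\ne\C\vac$ be a simple self-dual vertex operator algebra with a faithful continuous action of a compact Lie group $G$.

(1) The sequences $n^{-1/2}\log\dim V_n$ and $n^{-1/2}\log\dim V^G_n$ have a common limit $\gamma\in(0,\infty]$.

(2) There is an $N_G(T)$-invariant positive semidefinite quadratic form $Q$ on $\mathfrak a$ such that, as $|\l|+r\to\infty$,
$$h(\l,r)=Q(\l)+\gamma^{-2}\log^2r+o(|\l|^2+\log^2r).$$

(3) If $V$ is of CFT type, then $Q(\l)+\gamma^{-2}\log^2\dim(V_\l)_n\le n$ whenever $(V_\l)_n\ne0$.
\end{thm}

We treat $T$ and $G^0$ together. Let $\Gamma$ be one of these groups, and let $\mathfrak a_\Gamma$ be its dominant cone, so that $\mathfrak a_T=\mathfrak a$. For a character $\mu$ of $T$, let $M(\mu)$ be the $\mu$-weight space of a module $M$, and let $U_\mu$ be the irreducible $\Gamma$-module with extremal weight $\mu$. We use the theorem of Kumar [K] and Mathieu [Ma], which is trivial for $\Gamma=T$:
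\begin{equation}\label{prv}
U_{\mu+\nu}\subset U_\mu\otimes U_\nu\qquad\mbox{for all characters }\mu,\nu\mbox{ of }T.
\end{equation}

For $x=(\mu,\sigma)\in\mathfrak a_\Gamma\times\R$, choose a dominant weight $[\mu]$ nearest to $\mu$. Working with the group $\Gamma$, put
$$H_\Gamma(x)=h\big(U_{[\mu]}^{\oplus\lceil e^{|\sigma|}\rceil}\big)-n_0,\qquad
\bar H_\Gamma(x)=\limsup_{t\to\infty}\frac{H_\Gamma(tx)}{t^2}.$$
By (\ref{prv}), (\ref{gen}) and (\ref{step}), there is $C$ with
\begin{equation}\label{lip}
\big|\sqrt{H_\Gamma(x)}-\sqrt{H_\Gamma(y)}\big|\le C(1+|x-y|).
\end{equation}
Hence $\sqrt{\bar H_\Gamma}$ is finite, Lipschitz and positively homogeneous, and the upper limit may be taken along any arithmetic progression. Both functions are non-decreasing in $|\sigma|$.

\begin{lem}\label{key} Let $E$ be a $\Gamma$-submodule of $V$ of order $\le p$, and let $\mu$ be a dominant weight with $r=\dim E(\mu)>0$. Then $\bar H_\Gamma(\mu,\log r)\le p/2$.
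\end{lem}

\pf The weight $k\mu$ has multiplicity at least $r^k$ in $E^{\otimes k}$. So some $U_\nu$ having $k\mu$ as a weight occurs in $E^{\otimes k}$ with multiplicity $r_k\ge r^k/N(E^{\otimes k})$. Now $k\mu$ is a rational convex combination of Weyl conjugates of $\nu$. Thus $lk\mu$ is a sum of $l$ such conjugates for some $l\geq 1$. By (\ref{prv}), $E^{\otimes jlk}$ contains $r_k^{jl}$ copies of $U_{jlk\mu}$ for every $j$. So (\ref{power}) gives $\bar H_\Gamma(\mu,k^{-1}\log r_k)\le p/2$. Let $k\to\infty$ and use (\ref{poly}). \qed

Write $\bar H=\bar H_T$.

\begin{lem}\label{limit} For both choices of $\Gamma$ we have $H_\Gamma(x)=\bar H(x)+o(|x|^2)$ on $\mathfrak a_\Gamma\times\R$. Moreover $\bar H(-x)=\bar H(x)$.
\end{lem}

\pf Let $x=(\mu,\sigma)$ with $\mu$ a dominant weight of $\Gamma$. By (\ref{lip}), $H_T(x)=O(1+|x|^2)$. So (\ref{mono}), applied to $T$, gives $V_m(\mu)\ne0$ and
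\begin{equation}\label{slice}
\log\dim V_m(\mu)\ge|\sigma|-O(\log(2+|x|)),\qquad m=H_T(x)+2-n_0.
\end{equation}
By Lemma \ref{dual}, $V_m$ has order $\le2m+O(\sqrt m)$. Lemma \ref{key} therefore yields
$$\bar H_\Gamma(x)\le H_T(x)+o(|x|^2).$$
We also have $H_T(x)\le H_\Gamma(x)$. By (\ref{lip}), both inequalities hold on all of $\mathfrak a_\Gamma\times\R$ up to $o(|x|^2)$. Replacing $x$ by $tx$, we see that $H_T(tx)/t^2$ and $H_\Gamma(tx)/t^2$ both converge to $\bar H_\Gamma(x)$, which therefore equals $\bar H(x)$. By (\ref{lip}) the convergence is uniform for $|x|=1$.

Finally take $\Gamma=T$. The embedding $V_m^*\subset V_{\le m'}$ of Lemma \ref{dual} gives
$$H_T(-\mu,\log\dim V_m(\mu))\le m+O(\sqrt m).$$
With (\ref{slice}) this shows that $\bar H(-\mu,\sigma)\le\bar H(\mu,\sigma)$, and equality follows on changing the sign of $\mu$. By definition $\bar H$ is even in $\sigma$. \qed

\begin{lem}\label{para} There are a positive semidefinite quadratic form $Q$ and a constant $\kappa\ge0$ with $\bar H(\mu,\sigma)=Q(\mu)+\kappa\sigma^2$.
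\end{lem}

\pf We first show that
\begin{equation}\label{pineq}
\bar H(x+y)+\bar H(x-y)\le2\bar H(x)+2\bar H(y).
\end{equation}
Write $x=(\mu,\sigma)$ and $y=(\nu,\tau)$. As $\bar H$ is even, we may exchange $x$ and $y$ and change their signs. By continuity we may then assume that $\sigma>\tau\ge0$.

Let $t$ be large, $\mu_t=[t\mu]$ and $\nu_t=[t\nu]$. Apply (\ref{slice}) to $(-\nu_t,t\tau)$. Together with Lemmas \ref{dual} and \ref{limit}, it provides a subspace of $V(-\nu_t)$ of dimension $r\ge1$ and order $\le p$, where
$$\log r=t\tau+o(t),\qquad p=2t^2\bar H(y)+o(t^2).$$
Let $n$ be the least integer with $\dim V_{\le n}(\mu_t)\ge e^{t\sigma}$. Let $n'$ be the greatest integer with $\dim V_{\le n'}(\mu_t-\nu_t)<e^{t\sigma}/(2r)$. By Lemma \ref{limit},
$$n=t^2\bar H(x)+o(t^2),\qquad n'=t^2\bar H(x-y)+o(t^2).$$
Apply Proposition \ref{three} to $T$, taking for $X$ and $Y$ the characters $\mu_t-\nu_t$ and $\nu_t$. It gives
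$$\dim V_{\le2n-n'+p}(\mu_t+\nu_t)\ge re^{t\sigma}/2.$$
So $t^2\bar H(x+y)\le2n-n'+p+o(t^2)$, which proves (\ref{pineq}).

Now apply (\ref{pineq}) to the pair $x+y$, $x-y$. Since $\bar H(2x)=4\bar H(x)$, we get the opposite inequality. Thus the continuous non-negative function $\bar H$ satisfies the parallelogram law, and so it is a quadratic form [JN]. It has no mixed terms because it is even in $\sigma$. \qed

\noindent{\bf Proof of Theorem \ref{tB}:} The form $Q$ is invariant because $N_G(T)$ permutes the weight spaces of each $V_n$. Let $\mu$ be the highest weight of a $G^0$-constituent of $W_\l$, and put $n=H_{G^0}(\mu,\log r)+n_0$. Clearly $h(\l,r)\ge n$. By (\ref{frob}) we have $W_\l^{\oplus r}\subset\C[G/G^0]\otimes V_{\le n}$, so (\ref{step}) gives $h(\l,r)\le n+O(1+\sqrt{n-n_0})$. Lemmas \ref{limit} and \ref{para} now prove (2), with $\kappa$ in place of $\gamma^{-2}$.

Taking $W_\l$ trivial and using (\ref{mono}), we get $n^{-1/2}\log\dim V_n^G\to\kappa^{-1/2}$. For (1) it remains to bound $\dim V_m$ from above. By (\ref{poly}), $V_m^{\otimes j}$ has a weight of norm $O(j)$ whose multiplicity is $(\dim V_m)^{j-o(j)}$. Comparing Lemmas \ref{limit} and \ref{para} with (\ref{power}) and Lemma \ref{dual}, we obtain
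$$\kappa\log^2\dim V_m\le m+O(\sqrt m).$$
This proves (1), with $\gamma=\kappa^{-1/2}$.

If $V$ is of CFT type and $n\ge1$, then $V_n$ has order $\le2n$. Since $\dim(V_\l)_n\le\dim V_n(\mu)$, Lemma \ref{key} gives (3). The case $n=0$ is trivial. \qed

\begin{cor} Suppose also that $\gamma<\infty$, and fix $C>0$. Then, uniformly for $|\l|\le C\sqrt n$,
$$\log(1+\dim(V_\l)_n)=\gamma\sqrt{\max(n-Q(\l),0)}+o(\sqrt n).$$
\end{cor}

\pf Let $r=\dim(V_\l)_{\le n}$, so that $\log(1+r)=O(\sqrt n)$. If $r\ge1$, then $h(\l,r)\le n<h(\l,r+1)$, and hence $n=Q(\l)+\gamma^{-2}\log^2(1+r)+o(n)$. If $r=0$, then $n<h(\l,1)=Q(\l)+o(n)$. By (\ref{mono}), replacing $r$ by $\dim(V_\l)_n$ changes $\log(1+r)$ by $O(\log n)$. \qed

\section{Multiplicities of a fixed representation}

\begin{thm}\label{tC} Let $V$ and $G$ be as in Theorem \ref{tB}, with $\gamma<\infty$. Then for every $\l\in I$,
$$\lim_{n\to\infty}\frac{\dim(V_\l)_n}{\dim V^G_n}=\dim W_\l.$$
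Moreover $\dim V^G_{n+1}/\dim V^G_n=1+O(n^{-1/2})$.
\end{thm}

We first bound $s_X/s_1$, then find its limit, and finally pass from $s_X$ to $d_X$. Throughout, $\ell=\lfloor\sqrt n\rfloor$.

\begin{lem}\label{bound} There is a constant $C_0$ such that, for every $X$,
$$\limsup_{n\to\infty}\ s_X(n+\ell)/s_1(n)\le C_0\dim X.$$
\end{lem}

\pf Fix an integer $\sigma>e^{\gamma/2}$ and put $C_0=4\sigma$. We may assume that $X$ is irreducible. Suppose that $s_X(n+\ell)\ge4\sigma\dim X\cdot s_1(n)$ for infinitely many $n$, and consider such an $n$.

By Theorem \ref{tA} and Lemma \ref{dual}, there is an integer $C$, depending on $X$ and $\sigma$ but not on $j$ or $n$, with the following property. If $Y\subset X^{\otimes2^j}$ is irreducible and $r\le2(\sigma\dim X)^{2^j}$, then $(Y^*)^{\oplus r}$ is isomorphic to a submodule of order $\le C4^j$.

Put $m_0=\ell$ and $m_{j+1}=2m_j+C4^j$, so that $m_j\le2^j\ell+C4^j$. Starting with $X_0=X$, we construct irreducible $X_j\subset X^{\otimes2^j}$ with
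\begin{equation}\label{blow}
s_{X_j}(n+m_j)\ge4\sigma^{2^j}\dim X_j\cdot s_1(n).
\end{equation}
Given $X_j$, apply Proposition \ref{three} to the modules $\C$ and $X_j$, the integers $n+m_j$ and $n$, and $r=2\sigma^{2^j}\dim X_j$. It gives
$$s_{X_j\otimes X_j}(n+m_{j+1})\ge r^2s_1(n)=4\sigma^{2^{j+1}}\dim(X_j\otimes X_j)\,s_1(n).$$
Some constituent $X_{j+1}$ of $X_j\otimes X_j$ therefore satisfies (\ref{blow}).

Fix $\epsilon>0$ and choose $j$ with $\epsilon\sqrt n\le2^j<2\epsilon\sqrt n$. By (\ref{blow}) and Theorem \ref{tB}(1),
$$2^j\log\sigma\le\log\dim V_{\le n+m_j}-\log s_1(n)\le\frac{\gamma m_j}{2\sqrt n}+o(\sqrt n).$$
Dividing by $2^j$ and letting $n\to\infty$, we get $\log\sigma\le\gamma(1+2C\epsilon)/2$. This is false for small $\epsilon$. \qed

For fixed $X$ and $k\ge0$, repeated use of the lemma gives $s_X(n+(k+1)\ell)=O(s_1(n))$. Since $d_X$ is non-decreasing,
\begin{equation}\label{up}
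d_X(n+k\ell)=O(s_1(n)/\ell).
\end{equation}
In the other direction, apply Proposition \ref{inj} to a trivial module $E$ of dimension 2. It gives $2s_1(n-C\ell)\le s_1(n)$ for some integer $C$ and all large $n$. Hence
\begin{equation}\label{down}
s_1(n)\le2C\ell\,d_1(n).
\end{equation}

\begin{lem}\label{cum} For every $X$ we have $s_X(n)/s_1(n)\to\dim X$.
\end{lem}

\pf Let $X$ and $Y$ have the same dimension. It suffices to prove that
\begin{equation}\label{compare}
\limsup\,(s_{X^*}(n)-s_{Y^*}(n))/s_1(n)\le0,
\end{equation}
since either module may be taken to be trivial. Put $M=\Hom_\C(X,Y)$, and let $\iota\in M$ be a linear isomorphism. Put $U=\C\oplus X^*\oplus M$ and $e=(\dim U)^2$.

Choose a submodule $E\cong(M^*)^{\oplus(e+1)}$ of $V$ of finite order $\le p$. Its summands define $e+1$ invariants in $M\otimes E$. Applying $\Phi$ to them gives $G$-maps
$$A_0,\dots,A_e:\ X\otimes V\to Y\otimes\overline V.$$
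Lemma \ref{weyl} with $k=0$ gives operators $x_0,\dots,x_e$ on $V$ with $[A_\alpha,x_\beta]=\delta_{\alpha\beta}\,\iota$. They lower weights by amounts between $0$ and $p$, and they lie in a $G$-module of operators isomorphic to $M^{\oplus(e+1)}$.

Let $P_R$ be the space of polynomials in $t$ of degree $<R$, and put
$$A=\sum_\alpha t^\alpha A_\alpha:\ P_R\otimes X\otimes V\to P_{R+e}\otimes Y\otimes\overline V.$$
Fix $R$ and $j$. Let $\mathcal K$ be the kernel of $\pi_{n+jp}A$ on $P_R\otimes(X\otimes V_{\le n})^G$. By (\ref{up}), $s_{Y^*}(n+jp)=s_{Y^*}(n)+o(s_1(n))$. Therefore
\begin{equation}\label{klow}
\dim\mathcal K\ge R\,s_{X^*}(n)-(R+e)s_{Y^*}(n)-o(s_1(n)).
\end{equation}

To bound $\dim\mathcal K$ from above, take a non-zero family of vectors $v^\nu\in\mathcal K$, indexed by the $\nu\in\Z_{\ge0}^{e+1}$ with $\sum\nu_\alpha\le j$. Form the polynomial in commuting variables $y_0,\dots,y_e$
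$$F=\sum_\nu(x_0+y_0)^{\nu_0}\cdots(x_e+y_e)^{\nu_e}v^\nu.$$
Its terms of highest degree show that $F\ne0$. Its coefficients lie in $P_R\otimes X\otimes V^{(j)}_{\le n}$, where $V^{(j)}$ is the sum of the isotypic components of $V$ whose types occur in $U^{\otimes(j+1)}$. Moving $A$ to the right and using the definition of $\mathcal K$, we find
$$\pi_nAF=\iota\sum_\alpha t^\alpha\,\partial F/\partial y_\alpha.$$
So the non-zero homogeneous part $F_0$ of lowest degree in $y$ satisfies
$$\sum_\alpha t^\alpha\,\partial F_0/\partial y_\alpha=0.$$

Consider the $(R+e)\times R$ matrix of multiplication by $\sum\eta_\alpha t^\alpha$. By Cramer's rule its maximal minors, evaluated at $\eta=\partial/\partial y$, annihilate $F_0$. These minors have no common zero except $\eta=0$. By the Nullstellensatz, the ideal they generate contains all monomials of some degree $D=D(R,e)$. Hence $\deg F_0<D$.

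It follows that the linear map which sends $(v^\nu)$ to the part of $F$ of degree $<D$ is injective. Thus
$$\binom{j+e+1}{e+1}\dim\mathcal K\le C'\dim V^{(j)}_{\le n},$$
with $C'$ independent of $j$ and $n$. By Lemma \ref{bound} and (\ref{poly}),
$$\limsup_{n\to\infty}\ \dim V^{(j)}_{\le n}/s_1(n)\le C_0(j+2)^e.$$
Combine these bounds with (\ref{klow}) and let $j\to\infty$. We get
$$\limsup_{n\to\infty}\ \big(R\,s_{X^*}(n)-(R+e)s_{Y^*}(n)\big)/s_1(n)\le0.$$
Since $s_{Y^*}/s_1$ is bounded for large $n$, dividing by $R$ and letting $R\to\infty$ gives (\ref{compare}). \qed

The last ingredient says that the graded dimension of a Virasoro module has no sudden jumps.

\begin{lem}\label{vir} Let $M=\bigoplus_{n\ge n_0}M_n$ be a Virasoro module graded by $L(0)$, with $d(n)=\dim M_n<\infty$. For all integers $n\ge2$ and $q\ge1$,
$$d(n)-d(n-1)\le\dim M_{\le0}+d(n+3q)/q.$$
\end{lem}

\pf For $k\ge0$ let $F_k=\{v\ |\ L(j)v=0\mbox{ for all }j>k\}$ and $I_k=L(k)F_k$. Then $L(k)$ identifies $F_k/F_{k-1}$ with $I_k$ for $k\ge1$, and $I_0$ agrees with $F_0$ in non-zero weights. So
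\begin{equation}\label{sum}
d(n)=\sum_{k\ge0}\dim(I_k)_{n-k}\qquad(n\ge1).
\end{equation}
For $v\in F_k$ we have $L(1)v\in F_k$ and $L(k)L(1)v=L(1)L(k)v$. Also $L(-1)v\in F_{k+1}$ and $L(k+1)L(-1)v=(k+2)L(k)v$. Hence $L(1)I_k\subset I_k\subset I_{k+1}$.

We claim that $L(-1)I_k\subset I_{k+2}$ for $k\ge2$. To $v\in F_k$ attach the pair $(f,g)=(L(k)v,L(k-1)v)$. For $i\ge1$, the pair attached to $L(-i)v\in F_{k+i}$ is
$$\big((k+2i)f,\ (k+2i-1)g+\delta_{i,1}L(-1)f\big).$$
Consider the following vectors of $F_{k+3}$:
$$L(-3)v,\qquad L(-2)L(-1)v,\qquad \frac{L(-1)^3v}{(k+2)(k+3)}.$$
Their pairs have the form $(af,\ bg+cL(-1)f)$, where $(a,b,c)$ runs through the rows of
$$\begin{pmatrix}k+6&k+5&0\\(k+2)(k+5)&(k+1)(k+4)&k+4\\k+4&k+1&3\end{pmatrix}.$$
The determinant is $-(k^2+11k+22)\ne0$. So some $w\in F_{k+3}$ has the pair $(0,L(-1)f)$. Then $w\in F_{k+2}$ and $L(-1)f\in I_{k+2}$, as claimed. It follows that $L(-1)^jI_k\subset I_{k+2j+2}$ for all $j,k\ge0$.

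Let $P_k$ be the kernel of $L(1)$ on $(I_k)_{n-k}$. By (\ref{sum}),
$$d(n)-d(n-1)\le\dim M_{\le0}+\sum_{k<n}\dim P_k.$$
For $k<n$, $P_k$ consists of lowest weight vectors for $sl_2$ of positive weight $n-k$. So the spaces $L(-1)^jP_k$ with $k<n$, $j\ge0$ are independent, and $L(-1)^jP_k\cong P_k$. For $j<q$ this space lies in $(I_{k'})_{n+3q-k'}$, where $k'=k+3q-j$. Now (\ref{sum}) gives $q\sum_{k<n}\dim P_k\le d(n+3q)$. \qed

\noindent{\bf Proof of Theorem \ref{tC}:} Apply Lemma \ref{vir} to $M=\Hom_G(X,V)$ with $q=\ell$. Since $s_1(n)/\ell^2\to\infty$, (\ref{up}) gives
\begin{equation}\label{smooth}
0\le d_X(m+1)-d_X(m)=O(s_1(n)/\ell^2)\qquad(n\le m\le n+\ell).
\end{equation}
Together with (\ref{down}), this proves the last assertion of the theorem.

Put $g(m)=d_{W_\l}(m)-\dim W_\l\cdot d_1(m)$ and fix $0<\epsilon<1$. By Lemmas \ref{cum} and \ref{bound}, the average of $g(m)$ over $n<m\le n+\epsilon\ell$ is $o(s_1(n)/\ell)$. By (\ref{smooth}), $g(n)$ differs from this average by at most $C\epsilon s_1(n)/\ell$, with $C$ independent of $\epsilon$. So $g(n)=o(s_1(n)/\ell)$, which is $o(d_1(n))$ by (\ref{down}). \qed

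\begin{cor} Under the hypotheses of Theorem \ref{tC}, the quantum dimension
$$\lim_{q\to1^-}\ {\rm tr}_{V_\l}q^{L(0)}\big/{\rm tr}_{V^G}q^{L(0)}$$
exists and equals $\dim W_\l$. For every closed subgroup $H$ of $G$, the ratio $\dim V_n^H/\dim V_n^G$ tends to the index $[G:H]$, finite or infinite.
\end{cor}

\pf Both series converge for $0<q<1$ and diverge at $q=1$, so the limit of the ratio of their coefficients is also the limit of their ratio. For the second statement use $V^H=\bigoplus W_\l^H\otimes V_\l$ and $\sum\dim W_\l^H\dim W_\l=[G:H]$. \qed

\section{A counterexample}

\begin{thm}\label{tD} There is a simple vertex operator algebra of CFT type with a faithful action of the circle group such that, with $I=\Z$,
$$\liminf_{\mu\to+\infty}h(\mu,1)/\mu^2=0,\qquad h(\mu,1)\ge\tfrac72\mu^2\quad\mbox{for }\mu<0.$$
In particular, $(*)$ does not hold for all simple vertex operator algebras.
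\end{thm}

\pf Let $\mathcal H_c$ be the universal vertex operator algebra of central charge $c$ for the twisted Heisenberg--Virasoro algebra at level zero [B]. It is generated by $\omega$ and a vector $J$ of weight 1, with
$$[J_k,J_l]=0,\qquad[L(k),J_l]=-lJ_{k+l}+(k^2+k)\delta_{k+l,0}.$$
For $i\ge1$ put $N_i=4^i$. Let $F_i$ be the $bc$-system with odd generators $b^i,c^i$ of weights $1-N_i/2$ and $N_i/2$, and let $z_i$ be its central charge. Each of the superalgebras
$$\mathcal H_{-z_1-\cdots-z_r}\otimes F_1\otimes\cdots\otimes F_r\qquad(r\ge0)$$
maps to the next by a homomorphism preserving $J$, the fermions and the total conformal vector. We work in the direct limit, and denote its conformal vector by $\omega$.

Let $Z$ be the commutative subalgebra generated by $J$. If $u\in Z\otimes F_i$ is primary of weight $w$, the relations above show that $\nabla u=L(-1)u-wJ_{-1}u$ is primary of weight $w+1$. So $\psi^{i,+}=b^i$ and $\psi^{i,-}=\nabla^{N_i/2}c^i$ are primary, of weights $1-N_i/2$ and $N_i$. They commute with $Z$, and $\psi^{i,+}_{(k)}\psi^{i,-}\in Z$ for $k\ge0$. All other pairs of these fermions anticommute. Hence the subalgebra $S$ generated by $\omega$, $J$ and the $\psi^{i,\pm}$ is spanned by ordered monomials in their creation operators applied to $\vac$, with the $L(-l)$ on the left.

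We claim that modes of the generators carry any non-trivial combination of ordered monomials to a non-zero multiple of $\vac$. The reduction has three stages.

First suppose that factors $L(-l)$ occur. Consider the terms with the greatest number of such factors, and take the largest $l\ge2$ occurring there. On these terms $J_l$ acts as $-(l^2-l)\,\partial/\partial L(-l)$, modulo terms with still fewer such factors. So we can remove all of them.

Next suppose that a fermion $\psi^{i,\pm}$ occurs, and let $\psi^{i,\pm}_{-l}$ be its occurring mode with $l$ largest. The operator $\psi^{i,\mp}_l$ kills $\vac$. Its anticommutator with $\psi^{i,\pm}_{-k}$ has the form $u_{l-k}$ with $u\in Z$. For $k\le l$, only the constant term of $u$ acts non-trivially on the monomials now under consideration. So this anticommutator acts as zero for $k<l$. For $k=l$ it acts as the corresponding anticommutator for the free fields $b^i$ and $L(-1)^{N_i/2}c^i$, which is a non-zero scalar. Thus $\psi^{i,\mp}_l$ acts as a non-zero multiple of the derivative with respect to $\psi^{i,\pm}_{-l}$.

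Finally, on a polynomial in $J_{-1},\dots,J_{-l}$ the operator $L(l)$ acts as $(l^2+l)\,\partial/\partial J_{-l}$. This proves the claim. So the ordered monomials form a basis of $S$, and $S$ is simple.

Let $V$ be the span of the monomials in which, for each $i$, the number $u_i$ of factors $\psi^{i,+}$ and the number $v_i$ of factors $\psi^{i,-}$ satisfy $u_i-v_i=j_iN_i$ with $j_i\in\Z$. This is the identity component for a grading of $S$ by $\bigoplus\Z/N_i\Z$, and it is purely even. For $0\ne v\in V$, simplicity of $S$ and associativity express $\vac$ as a sum of vectors $a_{(k)}v$ with $a\in S$, as in Proposition 4.1 of [DM]. Projecting to the identity component, we may take $a\in V$. So $V$ is simple.

The fermions of index $i$ contribute to the weight of a monomial at least
$$\tfrac12u_i(u_i+1-N_i)+v_iN_i+\tfrac12v_i(v_i-1),$$
and this value is attained. If $j_i\ge1$, it is at least $u_i/2\ge N_i/2$. If $j_i\le0$, then $u_i\le v_i$, and it is at least $v_i(N_i+v_i-1)/2\ge(j_iN_i)^2/2$. In either case it is at least $N_i/2$ unless $u_i=v_i=0$, and it tends to infinity with $u_i+v_i$. Hence $V$ has finite-dimensional homogeneous subspaces and is of CFT type.

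Let the circle act on a monomial through the character $\mu=\sum3^{i-1}j_i$. Taking $u_i=N_i$ and $v_i=0$ for a single $i$, we get $h(3^{i-1},1)\le4^i/2=o(9^i)$. If a monomial of weight $n$ has $\mu<0$, the Cauchy--Schwarz inequality gives
$$\mu^2\le\sum_{i\ge1}\frac{9^{i-1}}{16^i}\cdot\sum_{j_i<0}(j_iN_i)^2\le\frac{2n}7.$$
This completes the proof. \qed

\begin{thebibliography}{DLM}
\small
\bibitem[AB]{AB} V. M. Aricheta and L. Beneish, Moonshine modules and a question of Griess, arXiv:1610.01689.
\bibitem[B]{B} Y. Billig, Representations of the twisted Heisenberg--Virasoro algebra at level zero, Canad. Math. Bull. 46 (2003).
\bibitem[C]{C} J. Cardy, Operator content of two-dimensional conformally invariant theories, Nucl. Phys. B 270 (1986).
\bibitem[DGO]{DGO} J. Duncan, M. Griffin and K. Ono, Moonshine, arXiv:1411.6571.
\bibitem[DJX]{DJX} C. Dong, X. Jiao and F. Xu, Quantum dimensions and quantum Galois theory, arXiv:1201.2738.
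\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Compact automorphism groups of vertex operator algebras, arXiv:q-alg/9608009.
\bibitem[DM]{DM} C. Dong and G. Mason, On quantum Galois theory, arXiv:hep-th/9412037.
\bibitem[DRX]{DRX} C. Dong, L. Ren and F. Xu, On orbifold theory, arXiv:1507.03306.
\bibitem[DRY]{DRY} C. Dong, L. Ren and C. Yang, Orbifold theory for vertex algebras and Galois correspondence, arXiv:2302.09474.
\bibitem[DY]{DY} C. Dong and G. Yamskulna, Vertex operator algebras, generalized doubles and dual pairs, arXiv:math/0006005.
\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules, Mem. Amer. Math. Soc. 104 (1993).
\bibitem[HO]{HO} D. Harlow and H. Ooguri, A universal formula for the density of states in theories with finite-group symmetry, arXiv:2109.03838.
\bibitem[HRR]{HRR} B. Heidenreich, M. Reece and T. Rudelius, Evidence for a sublattice weak gravity conjecture, JHEP 08 (2017).
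\bibitem[JN]{JN} P. Jordan and J. von Neumann, On inner products in linear, metric spaces, Ann. of Math. 36 (1935).
\bibitem[K]{K} S. Kumar, Proof of the Parthasarathy--Ranga Rao--Varadarajan conjecture, Invent. Math. 93 (1988).
\bibitem[KLO]{KLO} M. J. Kang, J. Lee and H. Ooguri, A universal formula for the density of states with continuous symmetry, arXiv:2206.14814.
\bibitem[KP]{KP} V. Kac and D. Peterson, Infinite-dimensional Lie algebras, theta functions and modular forms, Adv. Math. 53 (1984).
\bibitem[LL]{LL} J. Lepowsky and H. Li, Introduction to Vertex Operator Algebras and Their Representations, Birkh\"auser, 2004.
\bibitem[Ma]{Ma} O. Mathieu, Construction d'un groupe de Kac--Moody et applications, Compositio Math. 69 (1989).
\bibitem[Mc]{Mc} R. McRae, On the tensor structure of modules for compact orbifold vertex operator algebras, arXiv:1810.00747.
\bibitem[MT]{MT} M. Miyamoto and K. Tanabe, Uniform product of $A_{g,n}(V)$ for an orbifold model $V$ and $G$-twisted Zhu algebra, J. Algebra 274 (2004).
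\bibitem[PS]{PS} S. Pal and Z. Sun, High energy modular bootstrap, global symmetries and defects, arXiv:2004.12557.
\bibitem[R]{R} A. Riesen, Associated varieties of finite-group orbifolds, arXiv:2611.03611.
\bibitem[WW]{WW} X.-G. Wen and Z. Wang, Classification of symmetric polynomials of infinite variables: construction of Abelian and non-Abelian quantum Hall states, Phys. Rev. B 77 (2008).
\end{thebibliography}
\end{document}
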